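\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^{\mathbb{N}}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\mlr}{\mathrm{MLR}}
\newcommand{\CN}{\mathrm{C}_{\mathbb{N}}}
\newcommand{\Min}{\mathrm{min}}
\newcommand{\lay}{\mathrm{LAY}}
\newcommand{\rd}{\mathrm{RD}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\name}[1]{\textsc{#1}}

\begin{document}

\title{The Weihrauch degree of layerwise computability in one reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every universal Martin-L\"of test, finding a layer of a random sequence
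and finding its least layer are both Weihrauch equivalent to
$\CN \times d_\mlr$. We derive this theorem of Pauly, Fouch\'e and Davie,
and of H\"olzl and Shafer, from a single reduction, defined by a two-case
recursion on bits. No prior result about closed choice is needed. The same
reduction applies to complex oscillations, the law of the iterated logarithm
and Birkhoff's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Layerwise computability}, due to \name{Hoyrup} and \name{Rojas}
\cite{HR}, allows an algorithm on Martin-L\"of random sequences one piece of
advice: a level of a fixed universal test that the input avoids. Supplying
such a level is the problem $\lay$. Supplying the least one, the randomness
deficiency, is the problem $\rd$.

Weihrauch reducibility measures how hard it is to obtain this advice.
\name{Pauly}, \name{Fouch\'e} and \name{Davie} \cite[Theorem 3.3]{PFD}
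proved that, whatever the universal test, both problems have the degree of
closed choice on $\N$ with a random sequence attached to each input. Their
proof passes through several other representatives of the degree of closed
choice.

We give a direct proof of the full theorem. By their definitions, all the
problems concerned lie between $\lay$ and the problem of finding the minimum
of a closed subset of $\N$, again with a random sequence attached. One
reduction from the top to the bottom therefore gives all the equivalences
at once. That reduction is formula~\eqref{eq:q} below.

The theorem was found independently by \name{H\"olzl} and \name{Shafer}
\cite{HS}. At the end of Section~\ref{sec:degree} we compare the proofs and
say which ideas we have borrowed.

\section{Background}

This section fixes notation and contains everything that the proof uses.
For more context, see \cite{BGP} on Weihrauch reducibility and \cite{Nies}
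on randomness.

\subsection{Weihrauch reducibility}

A \emph{problem} is a partial multivalued function whose instances and
solutions are given by names in $\N^\N$. We have $f \leqW g$ if there are
partial computable maps $H$ and $K$ as follows. Whenever $x$ names an
instance of $f$, $H(x)$ names an instance of $g$; and whenever $y$ names a
solution to the latter, $K(x,y)$ names a solution to the former. Reducibility
in both directions is written $\equivW$. The product $f \times g$ asks for
solutions to one instance of each problem.

In the space $\mathcal{A}(\N)$ of closed subsets of $\N$, a sequence
$e \in \N^\N$ names the set
$A = \{n \mid \forall i \ e(i) \neq n+1\}$. Given a non-empty
$A \in \mathcal{A}(\N)$, the problem $\CN$ asks for any element of $A$, and
the problem $\Min$ asks for the least element.

\subsection{Randomness}

We write $q_{<s}$ for the first $s$ bits of $q \in \Cantor$. A sequence
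$(U_n)_{n \in \N}$ of open subsets of $\Cantor$ is \emph{computable} if an
algorithm, given $n$, lists words whose cylinders have union $U_n$. Let
$W_n$ be the set of words $w$ having a prefix that is listed for $U_n$ within
$|w|$ steps. The relation $w \in W_n$ is decidable. If $q \in U_n$, then
$q_{<s} \in W_n$ for all large $s$. If $q \notin U_n$, then
$q_{<s} \in W_n$ for no $s$.

A \emph{Martin-L\"of test} is a computable sequence of open sets in which
$U_n$ has Lebesgue measure at most $2^{-n}$. It need not be nested. The set
$\mlr$ of \emph{random} sequences consists of those lying in the
intersection of no test. A test is \emph{universal} if its intersection is
$\Cantor \setminus \mlr$. The problem $d_\mlr : \mlr \to \{1\}$ is the
constant map, so a factor $d_\mlr$ merely requires each instance to come with
a random sequence.

\begin{fact}\label{fact}
No eventually zero sequence is random. Changing finitely many bits of a
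random sequence leaves it random.
\end{fact}

\begin{proof}
If $q$ is eventually zero, the cylinders of the words $q_{<n}$ form a test
capturing $q$. Flipping a fixed finite set of bits is a computable
measure-preserving involution, so it maps tests to tests.
\end{proof}

\section{The Weihrauch degree}\label{sec:degree}

Let $\U = (U_n)_{n \in \N}$ be any universal Martin-L\"of test.

\begin{defi}\label{def:lay}
The problems $\lay_\U : \mlr \mto \N$ and $\rd_\U : \mlr \to \N$ are given
by $\lay_\U(p) = \{n \mid p \notin U_n\}$ and
$\rd_\U(p) = \min \lay_\U(p)$.
\end{defi}

\begin{obs}\label{obs}
We have
\[
\lay_\U \leqW \rd_\U \leqW \Min \times d_\mlr
\quad\text{and}\quad
\lay_\U \leqW \CN \times d_\mlr \leqW \Min \times d_\mlr .
\]
\end{obs}

\begin{proof}
From $p \in \mlr$ we can enumerate the $n$ with $p \in U_n$. This names the
non-empty set $\lay_\U(p)$ as an input to $\CN$ or $\Min$, and $p$ itself is
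an input to $d_\mlr$. The other two reductions hold because the minimum of a
set belongs to it.
\end{proof}

\begin{thm}[\cite{PFD,HS}]\label{thm:main}
$\lay_\U \equivW \rd_\U \equivW \CN \times d_\mlr$.
\end{thm}

\begin{proof}
By Observation~\ref{obs}, it suffices to show
$\Min \times d_\mlr \leqW \lay_\U$. We are given $p \in \mlr$ and a name of
a non-empty $A \in \mathcal{A}(\N)$. Let $a_s$ be the least number not
excluded by the first $s$ entries of this name. Then $a_s \leq \min A$, with
equality for all large $s$. Call $n$ \emph{early} if $a_n < \min A$. Compute
$q \in \Cantor$ by the recursion
\begin{equation}\label{eq:q}
q(s) =
\begin{cases}
0 & \text{if some $n < s$ has $a_n < a_s$ and $q_{<s} \notin W_n$,}\\
p(s) & \text{otherwise.}
\end{cases}
\end{equation}
\begin{description}
\item[If $n$ is early, then $q \in U_n$]
Otherwise $n$ triggers the first case for all large $s$. Then $q$ is
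eventually zero, hence not random, and so $q \in U_n$ after all.

\item[$q$ is random]
Only early numbers can trigger the first case, and there are finitely many
of them. Each early $n$ does so only finitely often, because $q \in U_n$.
Hence $q$ differs from $p$ in finitely many bits, and Fact~\ref{fact}
applies.
\end{description}
We may thus ask for some $n \in \lay_\U(q)$. Since $q \notin U_n$, this $n$
is not early. So $a_n = \min A$, and we output $(a_n,1)$.
\end{proof}

In particular, the degree is the same for all universal tests, and we denote
it by $\lay$. The proof never mentions the measure of $U_n$, so it also
establishes the following.

\begin{cor}\label{cor:general}
Let $\V = (V_n)_{n \in \N}$ be a computable sequence of open sets whose
intersection contains every eventually zero sequence and no random sequence.
Define $\lay_\V$ and $\rd_\V$ as in Definition~\ref{def:lay}. Then
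$\lay_\V \equivW \rd_\V \equivW \lay$.
\end{cor}

\begin{proof}
Besides computability, we used two properties of $\U$. Observation~\ref{obs}
needs every random sequence to avoid some $U_n$. The first claim in the proof
of Theorem~\ref{thm:main} needs every eventually zero sequence to lie in all
$U_n$. Both hold for $\V$, so $\lay_\V$ and $\rd_\V$ are equivalent to
$\CN \times d_\mlr$.
\end{proof}

The idea of writing zeros to push a random sequence into a level of the test
is taken from \cite{PFD}, and raising the deficiency by finite modifications
also appears in \cite{HS}. Approximating $\min A$ by the least number not yet
excluded, and reading an oracle's answer as a stage of that approximation,
are standard devices. Our contribution consists of two simplifications.

First, one reduction replaces five. Apart from immediate steps like those in
Observation~\ref{obs}, the proof in \cite{PFD} uses
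\[
\Min \leqW \mathrm{max} \leqW \CN, \qquad
\CN \leqW \mathrm{UC}_\N \leqW \mathrm{Bound}, \qquad
\mathrm{Bound} \times d_\mlr \leqW \lay_\U .
\]
Here $\mathrm{max}$ and $\mathrm{Bound}$ ask for the maximum and for an upper
bound of an enumerated finite set, and $\mathrm{UC}_\N$ is choice for
singletons. The first four reductions come from \cite[Lemma 2.3]{PFD}, which
in turn quotes $\CN \leqW \mathrm{UC}_\N$ from \cite{BBP}. We need none of
these auxiliary problems, and we do not assume $\Min \leqW \CN$. In
\cite{HS}, the equivalence of $\lay$ and $\rd$, the reduction of $\rd$ to
$\CN$, and the equivalence with $\CN \times d_\mlr$ are separate results.
(Their reduction of $\rd$ to $\CN$ is even a strong Weihrauch reduction,
which the theorem does not require.)

Second, the remaining reduction is an explicit formula. The construction in
\cite{PFD} interrupts the copying of $p$ whenever a new number appears,
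searches for a sufficiently long block of zeros, inserts it, and then copies
again. Formula~\eqref{eq:q} makes one bounded check per bit. There is no
search whose termination must be proved, and no order in which the levels
must be handled.

\section{Examples}

In \cite{PFD}, each of the next three examples has its own extension lemma
and its own run of the construction. With Corollary~\ref{cor:general}, it is
enough to name suitable open sets. Theorem~\ref{thm:main} does not depend on
the results quoted in this section. We do not revisit the harmonic series
or the hitting times studied in \cite{PFD}.

\subsection{Complex oscillations}

Split $\alpha \in \Cantor$ computably into disjoint infinite subsequences
$\alpha_0$, $\alpha_1$ and $\alpha_{jm}$ (for $j \geq 1$ and $m < 2^j$), each
read as the binary expansion of a real in $[0,1]$. Let $F$ be the standard
normal distribution function. Let $\Delta_0$, $\Delta_1$ and $\Delta_{jm}$ be
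the integrals from $0$ of the $L^2$-normalized Haar functions. Put
\[
\Phi(\alpha) = F^{-1}(\alpha_0)\Delta_0 + F^{-1}(\alpha_1)\Delta_1
 + \sum_{j \geq 1} \sum_{m < 2^j} F^{-1}(\alpha_{jm})\Delta_{jm}.
\]
The map $\Phi : \mlr \to \mathcal{C}([0,1],\mathbb{R})$ is well-defined
\cite{Fouche} and layerwise computable \cite{DF}. The latter means that, for
a suitable universal test $\U$, we can compute $\Phi(\alpha)$ from $\alpha$
and any element of $\lay_\U(\alpha)$.

\begin{cor}
$\Phi \equivW \lay$.
\end{cor}

\begin{proof}
Layerwise computability gives $\Phi \leqW \lay$. For the converse, let
\[
V_n = \{\alpha \mid \exists j,m \ \ \alpha_{jm} < F(-4n \cdot 2^{j/2})\}.
\]
An eventually zero $\alpha$ has some $\alpha_{jm} = 0$, so it lies in every
$V_n$. If $\alpha$ is random and $f = \Phi(\alpha)$, then
\[
F^{-1}(\alpha_{jm})
= 2^{j/2}\Bigl(2f\bigl(\tfrac{2m+1}{2^{j+1}}\bigr)
  - f\bigl(\tfrac{m}{2^j}\bigr) - f\bigl(\tfrac{m+1}{2^j}\bigr)\Bigr)
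\geq -4\|f\|_\infty \cdot 2^{j/2}.
\]
Hence $\alpha \notin V_n$ for every $n \geq \|f\|_\infty$, and such an $n$
can be computed from $f$. Corollary~\ref{cor:general} now gives
$\lay \equivW \lay_\V \leqW \Phi$.
\end{proof}

\subsection{Law of the iterated logarithm}

Let $S_m(p) = \sum_{i<m}(2p(i)-1)$. \name{Vovk} \cite{Vovk} proved that
$\limsup_m |S_m(p)|/\sqrt{2m \ln\ln m} = 1$ for every $p \in \mlr$. We use
the form of the law with an explicit margin. For rational $\varepsilon > 0$,
let $\mathrm{LIL}_\varepsilon$ ask, given $p \in \mlr$, for some $n$ such
that
\[
|S_m(p)| \leq (1+\varepsilon)\sqrt{2m \ln\ln m}
\quad\text{for all } m \geq \max\{n,3\}.
\]

\begin{cor}
$\mathrm{LIL}_\varepsilon \equivW \lay$.
\end{cor}

\begin{proof}
Let $V_n$ be the set of $p \in \Cantor$ for which the displayed condition
fails. These sets form a computable sequence of open sets. By Vovk's theorem,
no random sequence lies in all of them. Every eventually zero sequence does,
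since for it $|S_m|/m \to 1$. Apply Corollary~\ref{cor:general}.
\end{proof}

\subsection{Birkhoff's theorem}

The case considered in \cite{PFD} is the strong law of large numbers, which
holds for every random sequence \cite{Nies}. Given $p \in \mlr$ and
$k \in \N$, the problem $\mathrm{Birkhoff}$ asks for some $n$ such that
\[
\Bigl|\frac{1}{m+1}\sum_{i=0}^{m} p(i) - \frac12\Bigr| < 2^{-k}
\quad\text{for all } m \geq n.
\]

\begin{cor}
$\mathrm{Birkhoff} \equivW \lay$.
\end{cor}

\begin{proof}
The solutions form a non-empty closed set computable from $(p,k)$, so
$\mathrm{Birkhoff} \leqW \CN \times d_\mlr \equivW \lay$. For the converse,
let $V_n$ be the set of $p \in \Cantor$ for which the displayed condition
fails with $k = 2$. The averages tend to $0$ for eventually zero sequences
and to $\frac12$ for random ones. Corollary~\ref{cor:general} gives
$\lay \equivW \lay_\V \leqW \mathrm{Birkhoff}$.
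\end{proof}

\end{document}
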